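\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\lrb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of the invariance principle]{Symmetric exclusion as a
random environment: a short proof of the invariance principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the invariance principle of Jara and Menezes for a
slowed random walk on a one-dimensional speed-change exclusion process in
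equilibrium. The Bernoulli measure is in general not invariant for the
environment seen from the walker. It becomes invariant if the exchange rates of
finitely many bonds near the walker are slightly increased, and the Girsanov
density of this modification is bounded in $L^2$, uniformly in the scaling
parameter. The theorem then follows from the Kipnis--Varadhan inequality and
the equilibrium fluctuations of the exclusion process.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the invariance principle that Jara and
Menezes \cite{JM} obtained for a random walk in a dynamical random environment.
The model goes back to \cite{AFJV}, which contains its law of large numbers;
large deviations are treated in \cite{AJV}. As an example, think of a walker on
the symmetric exclusion process who steps right from occupied sites and left
from empty ones. The walker takes about $n$ steps per unit of time, while each
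bond is updated about $n^2$ times. The theorem says that the fluctuations of
the walker are of order $\sqrt n$ and have two independent Gaussian components.
The walker's own clocks produce a Brownian motion. The density fluctuations met
along the way produce a process with stationary increments, which at zero speed
is a multiple of fractional Brownian motion with Hurst index $3/4$.

Exclusion is a standard example of an environment that mixes slowly; see
\cite{AHR,HS,HKT} for walks that are not slowed down. For an observer who
stands still, the second component above was obtained by Gon\c calves and Jara
\cite{GJ}, who approximate a time integral of a local function by a time
integral of the density in a large box. Their work was recently complemented in
\cite{GYZ}. These arguments use stationarity. The environment seen from the
walker is not stationary and its invariant measures are not explicit, which is
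the main obstacle in the problem.

In \cite{JM} the obstacle is overcome by a sharp bound on relative entropy.
That bound is combined with Feynman--Kac estimates and concentration
inequalities to prove a replacement lemma, one monomial at a time. A second
round of estimates gives tightness. Independence is obtained from auxiliary
martingales built on a backward heat equation. We know of no other proof.

We remove the obstacle at the start. A few extra exchanges near the walker, at
rates of order $n$, make the Bernoulli measure \emph{exactly} invariant. The
existing rates are of order $n^2$, so the Girsanov cost is bounded. Error terms
can therefore be estimated in $L^2$ for a stationary process, where the
Kipnis--Varadhan inequality controls them uniformly in time. No entropy bound,
Feynman--Kac estimate or separate tightness argument is needed. The replacement
lemma is proved for all local functions at once, by moving their arguments to
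randomly sampled sites. Independence follows by conditioning on the
environment.

Apart from textbook facts, the proof has one input: the equilibrium fluctuation
theorem for the exclusion process (Proposition \ref{OU}). It does not involve
the walk, and \cite{JM} also takes it as given. The law of large numbers of
\cite{AFJV} and the construction of the limit process in \cite{GJ}, both quoted
in \cite{JM}, come out of the argument.

Several ingredients are borrowed. The splitting of the walk into a martingale
and an additive functional, and the plan of replacing the latter by a smoothed
density, follow \cite{KV,GJ,JM}. The telescoping identity in Lemma \ref{rates}
appears in \cite[Lemma 3.3]{JM}, where it bounds the entropy production; here
it is read as a prescription for new jump rates. That a perturbation of size
$1/n$ acting for a time $n^2$ has bounded Girsanov cost is the principle behind
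\cite{LR}. The proof of Theorem \ref{replacement} uses the path estimate of
\cite{DS}, and compares sampling with and without replacement as in \cite{DF}.
The argument for Lemma \ref{mixing} is a familiar one from the theory of stable
convergence \cite{AE}.

\section{Notation and results}

\subsection{A warm-up example}

Consider the walker described above, on the simple symmetric exclusion process.
Let $\xi$ be the configuration seen from the walker and let $\nu$ be a
Bernoulli product measure. The steps of the walker shift $\xi$, and contribute
a term $nL^{rw}$ to its generator. A change of variables gives
\[
\int L^{rw}g\,d\nu=\int\big(\xi(-1)-\xi(1)\big)\,g(\xi)\,d\nu ,
\]
so $\nu$ is not invariant: particles accumulate on the left of the walker.

Now let particles jump from $-1$ to $0$, and from $0$ to $1$, at an additional
rate $n$, subject to exclusion. These jumps add $\xi(0)-\xi(-1)$ and
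$\xi(1)-\xi(0)$ to the bracket above, and the sum is zero. Thus $\nu$ has
become invariant. We have multiplied two rates of size $n^2$ by $1+1/n$, at a
Girsanov cost of order $n^2\cdot n^{-2}=1$. Section \ref{sec:measure} does the
same for general rates.

\subsection{General setting}

Let $\Omega=\{0,1\}^{\ZZ}$. Write $(\tau_x\eta)(y)=\eta(x+y)$, let
$\theta_b:\Omega\to\Omega$ exchange the coordinates $b$ and $b+1$, and put
$\nabla_bg=g\circ\theta_b-g$. A function is \emph{local} if it depends on
finitely many coordinates. Fix a local function $c$ that does not depend on
$\eta(0),\eta(1)$ and is bounded below by a constant $\kappa>0$. The
speed-change exclusion process has generator
\[
L=\sum_{b\in\ZZ}c_b\nabla_b,\qquad c_b=c\circ\tau_b .
\]
Let $\nu_\lambda$ be the Bernoulli product measure of density $\lambda$. For
local $f$, the function $\bar f(\lambda)=\int f\,d\nu_\lambda$ is a polynomial.
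Fix $\rho\in(0,1)$, set $\nu=\nu_\rho$ and $\chi=\rho(1-\rho)$, and denote by
$\lrb{\cdot,\cdot}$ and $\|\cdot\|$ the inner product and norm of $L^2(\nu)$.
The maps $\tau_x$ and $\theta_b$ preserve $\nu$. The operator $L$ is
self-adjoint in $L^2(\nu)$, and the local functions are a core for it, both
there and in $C(\Omega)$ \cite[Chapters I and IV]{Lig}. For local $g$,
\begin{equation}\label{dirichlet}
\lrb{g,-Lg}=\frac12\sum_b\int c_b\,(\nabla_bg)^2\,d\nu
\ge\frac\kappa2\sum_b\|\nabla_bg\|^2 .
\end{equation}

Let $\eta^n$ be the process with generator $n^2L$ and initial law $\nu$. Fix a
finite set $\mathcal R\subset\ZZ\setminus\{0\}$ and local functions $r_z\ge0$,
$z\in\mathcal R$. Given the trajectory of $\eta^n$, the walk $x^n$ is the
Markov chain that starts at $0$ and, at time $t$, jumps from $x$ to $x+z$ at
rate $n\,r_z(\tau_x\eta^n_t)$. Put
\[
\omega=\sum_{z\in\mathcal R}z\,r_z,\qquad v=\bar\omega(\rho),\qquad
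v'=\bar\omega'(\rho),\qquad \sigma^2=\sum_{z\in\mathcal R}z^2\,\bar r_z(\rho).
\]
Let $D>0$ be the diffusion coefficient of Proposition \ref{OU} below, and let
$q_t(u)=(4\pi Dt)^{-1/2}e^{-u^2/(4Dt)}$. Fix $T>0$. The spaces
$\mathcal D([0,T],\RR^k)$ carry the $J_1$ topology, and $\mathcal C([0,T],\RR)$
carries the uniform norm $\|\cdot\|_T$. The following is \cite[Theorem 2.3]{JM},
with the covariance written out.

\begin{theorem}\label{main}
As $n\to\infty$,
\[
\frac{x^n_t-nvt}{\sqrt n}\ \Longrightarrow\ \sigma B_t+Z_t
\qquad\text{in }\mathcal D([0,T],\RR).
\]
Here $B$ is a standard Brownian motion, and $Z$ is a continuous centered
Gaussian process with stationary increments, independent of $B$, with
\begin{equation}\label{covariance}
\EE[Z_tZ_{t'}]=\chi\,(v')^2\int_0^t\!\int_0^{t'}
q_{|s-s'|}\big(v(s-s')\big)\,ds'\,ds .
\end{equation}
\end{theorem}

For $v=0$, formula \eqref{covariance} gives
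$\EE[Z_t^2]=\frac{4\chi(v')^2}{3\sqrt{\pi D}}\,t^{3/2}$, so $Z$ is a multiple
of fractional Brownian motion with Hurst index $3/4$.

We write $\PP_n$ for the law of $(\eta^n_t,x^n_t)_{t\le T}$ and $\EE_n$ for the
corresponding expectation. Constants $C$ may depend on the rates, on $\rho$ and
$T$, and on the fixed functions in a statement. They never depend on $n$ or on
the parameter $\eps$ introduced below.

\subsection{The environment process}

The configuration seen from the walker, $\xi^n_t=\tau_{x^n_t}\eta^n_t$, is a
Markov process with generator $n^2L+nL^{rw}$, where
\[
L^{rw}g=\sum_{z\in\mathcal R}r_z\,(g\circ\tau_z-g).
\]
Compensating the jumps of the walk, we write
\begin{equation}\label{decomposition}
\frac{x^n_t-nvt}{\sqrt n}=M^n_t+A^n_t,\qquad
A^n_t=\sqrt n\int_0^t\big(\omega(\xi^n_s)-v\big)\,ds .
\end{equation}
By the definition of the walk, $M^n$ is a martingale even in the filtration
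\[
\mathcal G_t=\sigma\big(\eta^n_s,\ s\le T;\ \ x^n_s,\ s\le t\big),
\]
which reveals the whole environment at time zero. Its jumps are at most
$C/\sqrt n$, and its predictable quadratic variation is
\begin{equation}\label{bracket}
\lrb{M^n}_t=\int_0^t\sum_{z\in\mathcal R}z^2r_z(\xi^n_s)\,ds .
\end{equation}
Addition is continuous on the product space below, so Theorem \ref{main} is a
consequence of the next statement, which is \cite[Theorem 2.4]{JM}.

\begin{theorem}\label{joint}
The pair $(M^n,A^n)$ converges in law to $(\sigma B,Z)$ in
$\mathcal D([0,T],\RR)\times\mathcal C([0,T],\RR)$, with $B$ and $Z$ as in
Theorem \ref{main}.
\end{theorem}

\subsection{Auxiliary results}

We use three known results. The first is the martingale central limit theorem
\cite[Theorem 7.1.4]{EK}.

\begin{proposition}\label{MCLT}
Let $N^n$ be square-integrable martingales starting at $0$, whose jumps are
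bounded by constants that tend to $0$. Suppose that $\lrb{N^n}$ is continuous
and that $\lrb{N^n}_t\to\sigma^2t$ in probability for each $t\le T$. Then
$N^n\Rightarrow\sigma B$ in $\mathcal D([0,T],\RR)$.
\end{proposition}

The second is the Kipnis--Varadhan inequality, in its form for processes that
need not be reversible \cite{KV,SVY}, \cite[Lemma 2.4]{KLO}. Its short proof is
recalled in Appendix \ref{app}.

\begin{proposition}\label{KV}
Let $\xi$ be a stationary c\`adl\`ag Markov process in $\Omega$ with marginal
$\nu$. Suppose that its generator $G$ in $L^2(\nu)$ is a positive multiple of
$L$ plus a bounded operator. If $V\in L^2(\nu)$ and $\alpha\ge0$ satisfy
$\lrb{V,g}\le\alpha\lrb{g,-Gg}^{1/2}$ for all local $g$, then
\[
\EE\Big[\sup_{t\le T}\Big(\int_0^tV(\xi_s)\,ds\Big)^2\Big]\le25\,T\alpha^2 .
\]
\end{proposition}

The third concerns the density field of the exclusion process,
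\[
X^n_t(\psi)=\sqrt n\int_\RR\big(\eta^n_t(\lfloor nu\rfloor)-\rho\big)
\psi(u)\,du,\qquad\psi\in C_c^\infty(\RR).
\]
Since $\eta^n_t$ has law $\nu$, the Cauchy--Schwarz inequality on each interval
$[y/n,(y+1)/n]$ gives
\begin{equation}\label{static}
\EE_n\big[X^n_t(\psi)^2\big]\le\|\psi\|_{L^2(\RR)}^2 .
\end{equation}

\begin{proposition}[Equilibrium fluctuations]\label{OU}
There is a constant $D>0$, depending on $c$ and $\rho$, such that for all
$\psi_1,\dots,\psi_k\in C_c^\infty(\RR)$ the process $(X^n(\psi_i))_{i\le k}$
converges in law in $\mathcal D([0,T],\RR^k)$ to $(X(\psi_i))_{i\le k}$. Here
$X$ is the stationary Ornstein--Uhlenbeck field, that is, the centered Gaussian
field, continuous in time, with
\[
\EE\big[X_s(\psi)X_{s'}(\psi')\big]
=\chi\int_\RR\psi\,\big(q_{|s-s'|}*\psi'\big)\,du .
\]
\end{proposition}

This is \cite[Proposition 2.3]{GJ}, where it is credited to \cite{Cha,Sel},
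evaluated on finitely many test functions. The field is defined there by the
sum $n^{-1/2}\sum_y(\eta^n_t(y)-\rho)\psi(y/n)$, which differs from
$X^n_t(\psi)$ by $O(n^{-1/2})$, uniformly in the configuration.

\section{Change of measure and replacement lemma}

Both results of this section use the fact that the arguments of a local
function can be moved by nearest-neighbor exchanges. Write a local function as
\[
f(\xi)=\Phi\big(\xi(w_1),\dots,\xi(w_k)\big),
\]
with distinct sites $w_i$. For $y\in\ZZ^k$ put
$f_y(\xi)=\Phi(\xi(y_1),\dots,\xi(y_k))$.

\begin{lemma}\label{move}
Suppose that the $y_i$ are distinct, and that an interval $I$ contains all the
$w_i$ and $y_i$. Then $f_y=f\circ\theta_{b_1}\circ\cdots\circ\theta_{b_N}$ for
a sequence $b_1,\dots,b_N\in I$ in which no value occurs more than $2k$ times.
\end{lemma}

\begin{proof}
Bring the variable $\xi(y_i)$ to the site $w_i$, for $i=1,\dots,k$ in turn.
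This takes at most $k$ transpositions of sites of $I$, none of which disturbs
the variables already placed. The transposition of $x<x'$ is the product
$\theta_x\theta_{x+1}\cdots\theta_{x'-1}\cdots\theta_{x+1}\theta_x$, in which
each exchange occurs at most twice.
\end{proof}

\subsection{A stationary comparison process}\label{sec:measure}

\begin{lemma}\label{rates}
There are local functions $a_b\ge0$, $b\in\ZZ$, only finitely many of them
nonzero, such that the operator $K=L^{rw}+\sum_ba_b\nabla_b$ satisfies
$\int Kg\,d\nu=0$ for every local $g$.
\end{lemma}

\begin{proof}
Since $\tau_z$ and $\theta_b$ preserve $\nu$,
\begin{equation}\label{adjoint}
\int Kg\,d\nu=\int\Big\{\sum_z(r_z\circ\tau_{-z}-r_z)
+\sum_b\nabla_ba_b\Big\}\,g\,d\nu .
\end{equation}
Fix $z$ and let $f^0=r_z\circ\tau_{-z}$. By Lemma \ref{move} we can write
$r_z=f^0\circ\theta_{b_1}\circ\cdots\circ\theta_{b_N}$. The functions
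$f^j=f^{j-1}\circ\theta_{b_j}$ are local and nonnegative, and
\[
r_z-r_z\circ\tau_{-z}=f^N-f^0=\sum_{j=1}^N\nabla_{b_j}f^{j-1}.
\]
Let $a_b$ be the sum of the $f^{j-1}$ over all $z$ and all $j$ with $b_j=b$.
Then the expression in braces in \eqref{adjoint} vanishes.
\end{proof}

Modify the dynamics of the pair $(\eta^n,x^n)$ as follows. When the walker is
at $x$, the sites $x+b$ and $x+b+1$ are exchanged at an \emph{additional} rate
$n\,a_b(\tau_x\eta)$. Keep the initial law, and call $\QQ_n$ the law of the new
process up to time $T$. Both the old and the new generator are bounded
perturbations of $n^2L$, so the processes exist and are determined by their
martingale problems \cite[Theorems 1.7.1 and 4.4.1]{EK}.

Under $\QQ_n$, the process $\xi^n$ has generator
\[
G=n^2L+nK .
\]
The operator $K$ is bounded in $C(\Omega)$ and in $L^2(\nu)$, so the local
functions remain a core. By Lemma \ref{rates}, $\int Gg\,d\nu=0$ on this core.
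Hence \emph{$\xi^n$ is stationary under $\QQ_n$, with marginal $\nu$}. Since
$K$ is a jump generator, $2gKg\le K(g^2)$, and integration gives
$\lrb{g,Kg}\le0$. By \eqref{dirichlet},
\begin{equation}\label{coercive}
\lrb{g,-Gg}\ge\frac{\kappa n^2}{2}\sum_b\|\nabla_bg\|^2
\qquad\text{for local }g .
\end{equation}

\begin{lemma}\label{girsanov}
Let $C_0=\kappa^{-1}\sum_b\|a_b\|_\infty^2$. Then $\PP_n\ll\QQ_n$ and
$\EE_{\QQ_n}[(d\PP_n/d\QQ_n)^2]\le e^{C_0T}$. In particular, for every function
$F$ of the trajectory,
\begin{equation}\label{transfer}
\EE_n|F|\le e^{C_0T/2}\,\EE_{\QQ_n}[F^2]^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ range over the finite set where $a_b\not\equiv0$. Let $J_b$ be the set
of times $s\le T$ at which $\eta^n$ changes by an exchange of the sites
$x^n_s+b$ and $x^n_s+b+1$. These jumps have intensity $\lambda_b(\xi^n_{s-})$
under $\QQ_n$ and $((1-u_b)\lambda_b)(\xi^n_{s-})$ under $\PP_n$, where
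\[
\lambda_b=(n^2c_b+na_b)\,\mathbf 1\{\xi(b)\ne\xi(b+1)\},\qquad
u_b=\frac{a_b}{nc_b+a_b}\in[0,1).
\]
All other jumps have the same rates under both laws. For local functions
$0\le h_b<1$, let
\[
\Lambda(h)=\prod_b\Big[\exp\Big(\int_0^T(h_b\lambda_b)(\xi^n_s)\,ds\Big)
\prod_{s\in J_b}\big(1-h_b(\xi^n_{s-})\big)\Big].
\]
By Girsanov's theorem for point processes \cite[Section VI.2]{Bre},
$\Lambda(h)$ has mean one under $\QQ_n$, and tilting by it multiplies the
intensity of $J_b$ by $1-h_b$ and leaves the other intensities unchanged. Thus
$d\PP_n/d\QQ_n=\Lambda(u)$. Finally,
\[
\Lambda(u)^2=\Lambda(2u-u^2)\,
\exp\Big(\int_0^T\sum_b(u_b^2\lambda_b)(\xi^n_s)\,ds\Big),\qquad
u_b^2\lambda_b\le\frac{na_b^2}{nc_b+a_b}\le\frac{a_b^2}{\kappa}.
\]
Taking expectations proves the first bound, and \eqref{transfer} follows by the
Cauchy--Schwarz inequality.
\end{proof}

\begin{remark}
Take $T=t$. By Jensen's inequality, the relative entropy of $\PP_n$ with
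respect to $\QQ_n$ is at most $C_0t$. Projecting on $\xi^n_t$ shows that its
law under $\PP_n$ has entropy at most $C_0t$ with respect to $\nu$. This is the
integrated form of \cite[Theorem 3.1]{JM}. We shall not need it.
\end{remark}

\subsection{Replacement lemma}

Fix a smooth, even probability density $\varphi$ supported in $[-1,1]$, and let
$\varphi_\eps(u)=\eps^{-1}\varphi(u/\eps)$. For $0<\eps\le1$ and $n\ge1/\eps$,
define a probability on $\ZZ$ and the corresponding averaged density by
\[
p(y)=\int_{y/n}^{(y+1)/n}\varphi_\eps(u)\,du,\qquad
m(\xi)=\sum_yp(y)\,\xi(y).
\]
Put $\ell=\eps n$. Then $p$ is supported in $[-2\ell,2\ell]$ and
$\max p\le C/\ell$. The coordinates are independent under $\nu$, so
\begin{equation}\label{moment}
\int(m-\rho)^4\,d\nu\le3\Big(\sum_yp(y)^2\Big)^2\le\frac C{\ell^2}.
\end{equation}

\begin{theorem}[Replacement lemma]\label{replacement}
For every local function $f$,
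\[
\EE_n\sup_{t\le T}\Big|\sqrt n\int_0^t
\big\{f-\bar f(\rho)-\bar f'(\rho)(m-\rho)\big\}(\xi^n_s)\,ds\Big|
\le C\Big(\sqrt\eps+\frac1{\eps\sqrt n}\Big).
\]
\end{theorem}

\begin{proof}
By \eqref{transfer}, it suffices to bound the $L^2(\QQ_n)$ norm of the
supremum.

Sample $y_1,\dots,y_k$ independently with law $p$, and let $\mathbf E$ denote
the average over this sample. For fixed $\xi$, the variables $\xi(y_i)$ are
independent Bernoulli variables of mean $m(\xi)$. Therefore
$\mathbf E f_y=\bar f(m)$. Two of the $y_i$ coincide with probability at most
$k^2\max p\le C/\ell$. Hence, setting
\[
V=\mathbf E\big[(f-f_y)\,\mathbf 1\{y_1,\dots,y_k\text{ are distinct}\}\big],
\]
we have $|f-\bar f(m)-V|\le C/\ell$. Taylor's formula for $\bar f$ gives
\[
f-\bar f(\rho)-\bar f'(\rho)(m-\rho)=V+R,\qquad
|R|\le\frac C\ell+C(m-\rho)^2 .
\]
By \eqref{moment}, $\|R\|\le C/\ell$. By stationarity, the contribution of $R$
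to the $L^2(\QQ_n)$ norm is at most $T\sqrt n\,\|R\|\le C/(\eps\sqrt n)$.

We turn to $V$. Let $I$ be an interval of at most $C\ell$ sites that contains
the $w_i$ and the support of $p$. For distinct $y_i\in I$, Lemma \ref{move}
gives $f_y=f\circ\pi$ with $\pi=\theta_{b_1}\circ\cdots\circ\theta_{b_N}$. Let
$g$ be local. Exchanges preserve $\nu$, so the triangle inequality yields
\[
\|g\circ\pi^{-1}-g\|\le\sum_{j=1}^N\|\nabla_{b_j}g\|
\le2k\sum_{b\in I}\|\nabla_bg\|
\le C\sqrt\ell\,\Big(\sum_b\|\nabla_bg\|^2\Big)^{1/2}.
\]
Now $\lrb{f-f_y,g}=\lrb{f,g-g\circ\pi^{-1}}$. Averaging over $y$ and using
\eqref{coercive}, we get
\[
\lrb{\sqrt n\,V,g}\le C\,\frac{\sqrt{n\ell}}{n}\,\lrb{g,-Gg}^{1/2}
=C\sqrt\eps\,\lrb{g,-Gg}^{1/2}.
\]
By Proposition \ref{KV}, the contribution of $V$ is at most $C\sqrt\eps$.
\end{proof}

\begin{corollary}\label{lln}
Under $\PP_n$, both $\sup_{t\le T}|\lrb{M^n}_t-\sigma^2t|$ and
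$\sup_{t\le T}|x^n_t/n-vt|$ tend to $0$ in probability.
\end{corollary}

\begin{proof}
Take $\eps=1$. By \eqref{transfer}, stationarity and \eqref{moment},
$\EE_n|m(\xi^n_s)-\rho|\le C/\sqrt n$. Theorem \ref{replacement} then gives
\[
\EE_n\sup_{t\le T}\Big|\int_0^t\big(f(\xi^n_s)-\bar f(\rho)\big)\,ds\Big|
\le\frac C{\sqrt n}.
\]
The choice $f=\sum_zz^2r_z$ and \eqref{bracket} prove the first claim. The
choice $f=\omega$ gives $\EE_n\|A^n\|_T\le C$, and Doob's inequality gives
$\EE_n\|M^n\|_T\le C$. The second claim now follows from \eqref{decomposition}.
\end{proof}

\section{Limit of the additive functional}

From here on we work only under $\PP_n$. We approximate $A^n$ by a functional
of the environment alone. Let
\[
Y^{n,\eps}_s(u)=X^n_s\big(\varphi_\eps(\cdot-u)\big),\qquad u\in\RR .
\]
This is a smooth function of $u$, and the definition of $p$ gives
\begin{equation}\label{identity}
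\sqrt n\,\big(m(\xi^n_s)-\rho\big)=Y^{n,\eps}_s(x^n_s/n).
\end{equation}
The step function $\gamma_\eps(s)=\eps^2\lfloor vs/\eps^2\rfloor$ stays within
$\eps^2$ of $vs$ and takes finitely many values on $[0,T]$. Define
\[
A^{n,\eps}_t=v'\int_0^tY^{n,\eps}_s\big(\gamma_\eps(s)\big)\,ds .
\]

\begin{lemma}\label{approx}
For $0<\eps\le1$,
\[
\limsup_{n\to\infty}\EE_n\big[1\wedge\|A^n-A^{n,\eps}\|_T\big]\le C\sqrt\eps .
\]
\end{lemma}

\begin{proof}
By Theorem \ref{replacement} with $f=\omega$ and by \eqref{identity}, we may
replace $A^n_t$ by $v'\int_0^tY^{n,\eps}_s(x^n_s/n)\,ds$. By Corollary
\ref{lln}, with probability tending to one we have
$|x^n_s/n-\gamma_\eps(s)|\le2\eps^2$ for all $s\le T$. On this event,
\[
\big|Y^{n,\eps}_s(x^n_s/n)-Y^{n,\eps}_s(\gamma_\eps(s))\big|
\le\int_{\gamma_\eps(s)-2\eps^2}^{\gamma_\eps(s)+2\eps^2}
\big|X^n_s\big(\varphi_\eps'(\cdot-u)\big)\big|\,du .
\]
The right-hand side does not involve the walk. By \eqref{static}, its
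expectation is at most $4\eps^2\|\varphi_\eps'\|_{L^2(\RR)}=C\sqrt\eps$.
Integrating over $s\le T$ completes the proof.
\end{proof}

\begin{proposition}\label{limit}
The processes $A^n$ converge in law in $\mathcal C([0,T],\RR)$ to a centered
Gaussian process $Z$ with stationary increments and covariance
\eqref{covariance}.
\end{proposition}

\begin{proof}
For fixed $\eps$, the path $A^{n,\eps}$ is a continuous functional, not
depending on $n$, of finitely many processes $X^n(\psi_i)$. By Proposition
\ref{OU}, it converges in law to the centered Gaussian process
\[
Z^\eps_t=v'\int_0^tX_s\big(\varphi_\eps(\cdot-\gamma_\eps(s))\big)\,ds .
\]
Let $d$ be the bounded Lipschitz distance between laws on
$\mathcal C([0,T],\RR)$. It is complete and metrizes weak convergence
\cite[Chapter 11]{Dud}. By Lemma \ref{approx},
\[
\limsup_{n\to\infty}d(A^n,Z^\eps)\le C\sqrt\eps .
\]
As $\eps$ is arbitrary, the laws of $A^n$ form a Cauchy sequence. Their limit
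$Z$ satisfies $d(Z,Z^\eps)\le C\sqrt\eps$. Being a limit of centered Gaussian
processes, $Z$ is centered Gaussian, and its covariance is the limit of
\[
\EE[Z^\eps_tZ^\eps_{t'}]=\chi\,(v')^2\int_0^t\!\int_0^{t'}
\big(q_{|s-s'|}*\varphi_\eps*\varphi_\eps\big)
\big(\gamma_\eps(s)-\gamma_\eps(s')\big)\,ds'\,ds .
\]
For $s\ne s'$, the integrand is at most $(4\pi D|s-s'|)^{-1/2}$ and tends to
$q_{|s-s'|}(v(s-s'))$ as $\eps\to0$. Dominated convergence gives
\eqref{covariance}. The kernel in \eqref{covariance} depends only on $s-s'$, so
$Z$ has stationary increments.
\end{proof}

\section{Asymptotic independence}

The martingale $M^n$ is asymptotically independent of any function of the
environment, in the following sense.

\begin{lemma}\label{mixing}
Let $W_n$ be uniformly bounded random variables, each a function of $\eta^n$.
For every bounded continuous $F:\mathcal D([0,T],\RR)\to\RR$,
\[
\EE_n\big[W_nF(M^n)\big]-\EE_n[W_n]\;\EE\big[F(\sigma B)\big]
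\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $1\le W_n\le2$. Let $\PP_n'$ be the probability
with density $W_n/\EE_n[W_n]$ with respect to $\PP_n$. This density is
$\mathcal G_0$-measurable, so under $\PP_n'$ the process $M^n$ is still a
martingale with quadratic variation \eqref{bracket}. Since $\PP_n'\le2\PP_n$,
Corollary \ref{lln} also holds under $\PP_n'$. By Proposition \ref{MCLT},
$M^n\Rightarrow\sigma B$ under $\PP_n'$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{joint}]
Lemma \ref{mixing} with $W_n=1$ gives $M^n\Rightarrow\sigma B$, and Proposition
\ref{limit} gives $A^n\Rightarrow Z$. Hence the pairs $(M^n,A^n)$ are tight.
Let $F$ be as in Lemma \ref{mixing}, and let $H$ be a bounded Lipschitz
function on $\mathcal C([0,T],\RR)$. Since $A^{n,\eps}$ is a function of
$\eta^n$, we may take $W_n=H(A^{n,\eps})$. Together with Lemma \ref{approx},
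this gives
\[
\limsup_{n\to\infty}\Big|\EE_n\big[F(M^n)H(A^n)\big]
-\EE\big[F(\sigma B)\big]\,\EE_n\big[H(A^n)\big]\Big|\le C\sqrt\eps .
\]
Letting $\eps\to0$ shows that every limit point is the product of the laws of
$\sigma B$ and $Z$. This proves Theorem \ref{joint}, and with it Theorem
\ref{main}.
\end{proof}

\appendix

\section{The Kipnis--Varadhan inequality}\label{app}

For completeness we recall the standard proof of Proposition \ref{KV} by
forward and backward martingales \cite{LZ,SVY,KLO}.

The operator $S=(G+G^*)/2$ is a multiple of $L$ plus a bounded symmetric
operator. It is therefore self-adjoint, with the local functions as a core. Put
$\mathcal E(g)=\lrb{g,-Sg}=\lrb{g,-Gg}\ge0$. The time-reversed process is
Markov with generator $G^*$. So for local $g$ the processes
\begin{align*}
N_t&=g(\xi_t)-g(\xi_0)-\int_0^tGg(\xi_s)\,ds,\\
N^*_t&=g(\xi_{T-t})-g(\xi_T)-\int_{T-t}^TG^*g(\xi_s)\,ds
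\end{align*}
are martingales, in the forward and backward filtrations respectively. Each has
second moment $2T\mathcal E(g)$ at time $T$. Moreover,
\[
N_t+N^*_T-N^*_{T-t}=-2\int_0^tSg(\xi_s)\,ds .
\]
Doob's inequality gives
\begin{equation}\label{fb}
\EE\Big[\sup_{t\le T}\Big(\int_0^tSg(\xi_s)\,ds\Big)^2\Big]^{1/2}
\le\frac52\sqrt{2T\mathcal E(g)}\le4\sqrt{T\mathcal E(g)} .
\end{equation}
By the core property, \eqref{fb} and the hypothesis on $V$ extend to every $g$
in the domain of $S$. Take the solution $g$ of $T^{-1}g-Sg=V$. Then
\[
T^{-1}\|g\|^2+\mathcal E(g)=\lrb{V,g}\le\alpha\,\mathcal E(g)^{1/2},
\]
so that $\mathcal E(g)\le\alpha^2$ and $\|g\|\le\alpha\sqrt T$. By \eqref{fb}
and stationarity, the $L^2$ norm of $\sup_{t\le T}|\int_0^tV(\xi_s)\,ds|$ is at
most $\|g\|+4\alpha\sqrt T\le5\alpha\sqrt T$. \qed

\begin{thebibliography}{99}

\bibitem{AE} D.~Aldous and G.~Eagleson, On mixing and stability of limit
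theorems, \emph{Ann. Probab.} 6 (1978), 325--331.

\bibitem{AFJV} L.~Avena, T.~Franco, M.~Jara and F.~V\"ollering, Symmetric
exclusion as a random environment: hydrodynamic limits, \emph{Ann. Inst. Henri
Poincar\'e Probab. Stat.} 51 (2015), 901--916.

\bibitem{AHR} L.~Avena, F.~den Hollander and F.~Redig, Large deviation
principle for one-dimensional random walk in dynamic random environment:
attractive spin-flips and simple symmetric exclusion, \emph{Markov Process.
Related Fields} 16 (2010), 139--168.

\bibitem{AJV} L.~Avena, M.~Jara and F.~V\"ollering, Explicit LDP for a slowed
RW driven by a symmetric exclusion process, \emph{Probab. Theory Related
Fields} 171 (2018), 865--915.

\bibitem{Bre} P.~Br\'emaud, \emph{Point Processes and Queues: Martingale
Dynamics}, Springer, 1981.

\bibitem{Cha} C.-C.~Chang, Equilibrium fluctuations of nongradient reversible
particle systems, in \emph{Nonlinear Stochastic PDEs}, IMA Vol. Math. Appl. 77,
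Springer, 1996, 41--51.

\bibitem{DF} P.~Diaconis and D.~Freedman, Finite exchangeable sequences,
\emph{Ann. Probab.} 8 (1980), 745--764.

\bibitem{DS} P.~Diaconis and L.~Saloff-Coste, Comparison techniques for random
walk on finite groups, \emph{Ann. Probab.} 21 (1993), 2131--2156.

\bibitem{Dud} R.~M.~Dudley, \emph{Real Analysis and Probability}, Cambridge
University Press, 2002.

\bibitem{EK} S.~Ethier and T.~Kurtz, \emph{Markov Processes: Characterization
and Convergence}, Wiley, 1986.

\bibitem{GJ} P.~Gon\c calves and M.~Jara, Scaling limits of additive
functionals of interacting particle systems, \emph{Comm. Pure Appl. Math.} 66
(2013), 649--677. Statement numbers refer to arXiv:1103.3722.

\bibitem{GYZ} C.~Gu, L.~Yang and L.~Zhao, Scaling limit of additive functionals
for reversible non-gradient exclusion process: critical cases,
arXiv:2606.13442.

\bibitem{HKT} M.~Hil\'ario, D.~Kious and A.~Teixeira, Random walk on the simple
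symmetric exclusion process, \emph{Comm. Math. Phys.} 379 (2020), 61--101.

\bibitem{HS} F.~Huveneers and F.~Simenhaus, Random walk driven by simple
exclusion process, \emph{Electron. J. Probab.} 20 (2015), no.~105.

\bibitem{JM} M.~Jara and O.~Menezes, Symmetric exclusion as a random
environment: invariance principle, \emph{Ann. Probab.} 48 (2020), 3124--3149.
Statement numbers and the description of the proof refer to arXiv:1807.05414.

\bibitem{KV} C.~Kipnis and S.~R.~S.~Varadhan, Central limit theorem for
additive functionals of reversible Markov processes and applications to simple
exclusions, \emph{Comm. Math. Phys.} 104 (1986), 1--19.

\bibitem{KLO} T.~Komorowski, C.~Landim and S.~Olla, \emph{Fluctuations in
Markov Processes}, Springer, 2012.

\bibitem{LR} J.~Lebowitz and H.~Rost, The Einstein relation for the
displacement of a test particle in a random environment, \emph{Stochastic
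Process. Appl.} 54 (1994), 183--196.

\bibitem{Lig} T.~Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{LZ} T.~Lyons and W.~Zheng, A crossing estimate for the canonical
process on a Dirichlet space and a tightness result, \emph{Ast\'erisque}
157--158 (1988), 249--271.

\bibitem{Sel} S.~Sellami, Equilibrium density fluctuations of a
one-dimensional non-gradient reversible model: the generalized exclusion
process, \emph{Markov Process. Related Fields} 5 (1999), 21--51.

\bibitem{SVY} S.~Sethuraman, S.~R.~S.~Varadhan and H.-T.~Yau, Diffusive limit
of a tagged particle in asymmetric simple exclusion processes, \emph{Comm. Pure
Appl. Math.} 53 (2000), 972--1006.

\end{thebibliography}

\end{document}
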